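\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}


\begin{document}

\title[Symbolic representations of principal algebraic actions]{Symbolic Representations and Generators of Principal Algebraic Actions of Countable Groups}
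\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize when the natural symbolic coding of a principal algebraic action is a measurable isomorphism, without assuming amenability, ergodicity or positive entropy. The characterization covers all mixing principal actions of countable groups, and all principal actions of groups without infinite locally finite subgroups. It answers a question of Li and Schmidt about the Heisenberg group.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix a countably infinite discrete group $\Gamma$ with identity element $1$, and put $\T=\R/\Z$. We identify an element $h=\sum_\gamma h_\gamma\gamma$ of one of the group rings $\Z\Gamma\subset\Q\Gamma$ with a finitely supported function on $\Gamma$, and write $\|h\|_1=\sum_\gamma|h_\gamma|$. For a function $w$ on $\Gamma$ with values in $\T$ or $\R$, and for $\gamma\in\Gamma$ and $h\in\Z\Gamma$, set
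\[
(\lambda^\gamma w)_\beta=w_{\gamma^{-1}\beta},\qquad (\rho^hw)_\beta=\sum\nolimits_{\gamma\in\Gamma}h_\gamma w_{\beta\gamma}.
\]
If $w$ is real-valued we also allow $h\in\Q\Gamma$. The maps $\rho^h$ commute with $\lambda$, and $\rho^{gh}=\rho^g\rho^h$.

\begin{definition}
Let $0\ne f\in\Z\Gamma$, and let $\mu_f$ be the Haar probability measure of the compact group $X_f=\{x\in\T^\Gamma\mid\rho^fx=0\}$. The restriction $\lambda_f$ of $\lambda$ to $(X_f,\mu_f)$ is the \emph{principal algebraic action} of $\Gamma$ associated with $f$.
\end{definition}

The dual group of $X_f$ is $\Z\Gamma/(f)$, where $(f)=\Z\Gamma f$. Every $x\in X_f$ has a unique lift $y(x)\in[0,1)^\Gamma$, and
\begin{equation}\label{eq:z}
z(x)=\rho^fy(x)
\end{equation}
has integer coordinates bounded by $\|f\|_1$. Thus $z$ is an equivariant Borel map from $X_f$ to a full shift over a finite alphabet. Let $\mathcal B_f$ be the partition of $X_f$ by the value of $z(x)_1$. Then $z$ is a measurable conjugacy between $\lambda_f$ and the shift with measure $z_*\mu_f$ if and only if $\mathcal B_f$ is a \emph{generator}, that is, its translates generate the Borel $\sigma$-algebra modulo $\mu_f$. An \emph{arc partition} of $X_f$ is the preimage under $x\mapsto x_1$ of a partition of $\T$ into finitely many arcs. We write $\mathcal C_f$ for the arc partition given by the arcs $[j/\|f\|_1,(j+1)/\|f\|_1)$, $0\le j<\|f\|_1$.

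\medskip
Arithmetic codings of algebraic actions go back to Vershik \cite{V}, and were developed for expansive actions by means of homoclinic points (cf. \cite{KV}, \cite{ES}). The nonexpansive case is harder already for toral automorphisms \cite{LindenS}. The closest predecessor of this paper is due to Li and Schmidt \cite[Theorem 3.18, Corollaries 4.1 and 4.2]{LS}: if $\Gamma$ is amenable and $\lambda_f$ is intrinsically ergodic, then $z$ is a measurable conjugacy, and $\mathcal B_f$ and $\mathcal C_f$ are generators. Their proof rests on completely positive entropy. They leave open whether $\mathcal B_f$ is a generator for the zero entropy action of the Heisenberg group given by $f=1-u_1-u_2$ \cite[Example 5.5]{LS}.

Here we remove both hypotheses and prove a converse. The answer involves the kernel $K_f$ of $\rho^f$ in $\ell^\infty(\Gamma,\R)$ and the stabilizers
\begin{equation}\label{eq:Hn}
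H_n=\{\gamma\in\Gamma\mid n(1-\gamma)\in(f)\},\qquad n\ge1,
\end{equation}
of the characters $n+(f)$. Elements of $K_f$ are constant on the cosets $\gamma H_n$, and the relevant condition is
\begin{equation}\label{eq:K}
K_f\cap\ell^2(\Gamma/H_n)=\{0\}\quad\text{for every }n\ge1.
\end{equation}
For all $\Gamma$ and $f$, this condition implies that $z$ is a measurable conjugacy. In fact it holds precisely when $y$ can be recovered from $z$ by linear operations (Theorem \ref{t:symbolic}). If \eqref{eq:K} fails, then neither $\mathcal B_f$ nor any arc partition is a generator (Theorem \ref{t:main}), with one possible exception: we have not been able to prove this converse when some $H_n$ is infinite, locally finite and not unimodular (Definition \ref{d:unimodular}). The exception does not arise if $\lambda_f$ is mixing, if $\Gamma$ has no infinite locally finite subgroup, or if $\Gamma$ is a torsion group or has subexponential growth.

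The criterion often takes a simpler form. Leave aside the trivial case where $f$ is invertible in $\Q\Gamma$. If $\Gamma$ has no infinite locally finite subgroup, for instance if it is torsion-free, then $z$ is a measurable conjugacy if and only if
\begin{gather}
\rho^f\text{ is injective on }\ell^2(\Gamma,\R),\text{ and}\label{eq:A}\\
1-\gamma\notin\Q\Gamma f\text{ for every $\gamma\in\Gamma$ of infinite order}\label{eq:B}
\end{gather}
(Theorem \ref{t:explicit}). For a mixing action of an arbitrary group, \eqref{eq:A} alone is necessary and sufficient. For residually torsion-free nilpotent groups we list all $f$ for which the coding fails (Corollary \ref{c:nilpotent}), and this settles the question of Li and Schmidt affirmatively.

The proofs use no entropy. Sufficiency follows from an argument in the Koopman representation, which is known to reflect positive entropy (cf. \cite{Se}). The converse takes more work. For amenable groups the necessity of \eqref{eq:A} follows from \cite[Theorem 4.11]{CL}, and there is a parallel result on sofic topological entropy \cite{H}, but such arguments are unavailable for nonsofic groups. We prove instead that the mean square error in estimating $y(x)_1$ from $z(x)$ is at least $\kappa^2/288$, where $\kappa$ is the von Neumann dimension of the kernel of $\rho^f$ on $\ell^2(\Gamma)$. The exponent $2$ is optimal. This is an inequality of Cram\'er--Rao type. Its proof borrows the inverse Hessian of the logarithmic barrier from convex optimization \cite{NN}, the formula for the variance of a divergence from Malliavin calculus \cite[Section 1.3]{Nu}, and the mass transport principle \cite{BLPS}.

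\section{Linearization and stabilizers}\label{s:stabilizers}

From now on $f\in\Z\Gamma$ is nonzero, and $\E$ denotes integration with respect to $\mu_f$. Let $\eta\colon\ell^\infty(\Gamma,\R)\to\T^\Gamma$ be reduction modulo $1$, so that $\eta(K_f)\subset X_f$. Since $H_n\subset H_{mn}$, the union
\[
H=\bigcup\nolimits_{n\ge1}H_n=\{\gamma\in\Gamma\mid1-\gamma\in\Q\Gamma f\}
\]
is a subgroup of $\Gamma$. As $\rho^h$ annihilates $K_f$ for every $h\in\Q\Gamma f$, each $w\in K_f$ is constant on the cosets $\gamma H$. For a subgroup $L\subset H$ and $p\in\{1,2\}$ we put
\[
K_f^p(L)=\Bigl\{w\in K_f\Bigm|\sum\nolimits_{\gamma L\in\Gamma/L}|w_\gamma|^p<\infty\Bigr\}.
\]
Then $K_f^2(L)$ is a closed $\lambda$-invariant subspace of $\ell^2(\Gamma/L,\R)$. The diagonal entries of the orthogonal projection onto it have a common value $\kappa(L)\in[0,1]$, which vanishes only if $K_f^2(L)=\{0\}$. In particular, $\kappa(\{1\})$ is the von Neumann dimension of the kernel of $\rho^f$ on $\ell^2(\Gamma)$.

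\begin{definition}\label{d:unimodular}
The \emph{commensurator} of a subgroup $L\subset\Gamma$ is the group of all $\gamma\in\Gamma$ for which $|L\gamma L/L|$ and $|L\gamma^{-1}L/L|$ are both finite. We call $L$ \emph{unimodular} (in $\Gamma$) if these two numbers agree for every $\gamma$ in the commensurator.
\end{definition}

Finite subgroups and normal subgroups are unimodular.

\begin{lemma}\label{l:basic}
Suppose that $K_f\ne\{0\}$. Then $f$ is not invertible in $\Q\Gamma$, and every coordinate $x_\gamma$ is uniformly distributed on $\T$ under $\mu_f$. If $n\gamma-n'\gamma'\in(f)$ with $n,n'\in\Z$ and $\gamma,\gamma'\in\Gamma$, then $|n|=|n'|$.
\end{lemma}

\begin{proof}
The first assertion is clear. Given $\gamma$, choose $w\in K_f$ with $w_\gamma\ne0$. The points $\eta(tw)$, $t\in\R$, show that the homomorphism $x\mapsto x_\gamma$ maps $X_f$ onto $\T$. Finally, $n\gamma-n'\gamma'\in(f)$ gives $nw_{\beta\gamma}=n'w_{\beta\gamma'}$ for all $\beta$, so that $|n|\,\|w\|_\infty=|n'|\,\|w\|_\infty$.
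\end{proof}

Let $\mathcal N$ be the von Neumann algebra generated by $\Gamma$ acting on $\ell^2(\Gamma,\mathbb C)$ by left multiplication. It has the trace $\tau(T)=\langle T\one_1,\one_1\rangle$ and the norm $\|T\|_2=\|T\one_1\|_2$. Since $\mathcal N$ is finite, an element of $\mathcal N$ is injective if and only if it has dense range. In particular, one-sided inverses in $\Q\Gamma$ are two-sided. The substitution $v_\gamma=w_{\gamma^{-1}}$ transforms the equation $\rho^fw=0$ into $fv=0$, so \eqref{eq:A} says that $f$ is injective as an element of $\mathcal N$.

\begin{proposition}\label{p:structure}
Suppose that $f$ is not invertible in $\Q\Gamma$ and that $H$ is not locally finite. Then $H$ contains an element $a$ of infinite order, and $K_f^1(\langle a\rangle)\ne\{0\}$.
\end{proposition}

The proposition follows from the next two lemmas. The first uses the cocycle method of Li, Peterson and Schmidt \cite{LPS}.

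\begin{lemma}\label{l:torsion}
If $H$ contains an infinite finitely generated torsion group $\Delta$, then $f$ is invertible in $\Q\Gamma$.
\end{lemma}

\begin{proof}
Since $H$ is infinite, $K_f$ has no nonzero element in $\ell^2(\Gamma)$. Hence $f\in\mathcal N$ has dense range, and $gf=0$ implies $g=0$. Choose $n$ with $\Delta\subset H_n$. The equation $n(1-\gamma)=c(\gamma)f$ then defines a map $c\colon\Delta\to\Z\Gamma$ with $c(\gamma\beta)=c(\gamma)+\gamma c(\beta)$.

By Stallings' theorem \cite{St}, a finitely generated group with more than one end contains an element of infinite order. So $\Delta$ has one end, and every cocycle $\Delta\to\Z\Gamma$ is a coboundary \cite[Proposition 2.1]{LPS}. Thus $c(\gamma)=(1-\gamma)h$ for some $h\in\Z\Gamma$. The finitely supported function $n-hf$ is invariant under the infinite group $\Delta$, whence $hf=n$.
\end{proof}

\begin{lemma}\label{l:residue}
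Suppose that $f$ is not invertible in $\Q\Gamma$ and that $a\in H$ has infinite order. Then $K_f$ contains a nonzero function supported on finitely many cosets $\gamma\langle a\rangle$.
\end{lemma}

\begin{proof}
Write $1-a=gf$ with $g\in\Q\Gamma$. The idea is to take the residue at $a=1$ of the formal inverse $(1-a)^{-1}g$ of $f$.

If $g\in(1-a)\Q\Gamma$, we could cancel $1-a$ and invert $f$. Hence $g$ has nonzero sum over some coset $\langle a\rangle\beta$. Replacing $(g,f)$ by $(g\beta^{-1},\beta f)$, which does not change $K_f$, we may assume that $g$ has nonzero sum over $\langle a\rangle$.

Let $C=\{\gamma\mid\gamma\langle a\rangle\gamma^{-1}\cap\langle a\rangle\ne\{1\}\}$ be the commensurator of $\langle a\rangle$. Write $g=g'+g''$, where $g'$ is supported in $C$ and $g''$ outside $C$. Choose a power $b\ne1$ of $a$ such that $\gamma b\gamma^{-1}\in\langle a\rangle$ for all $\gamma\in\supp(g')$. Since $\gamma(1-b)=(1-\gamma b\gamma^{-1})\gamma$, there is an $h\in\Q C$ with
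\begin{equation}\label{eq:h}
g'(1-b)=(1-a)h.
\end{equation}
If $h\in\Q\Gamma(1-b)$, then cancelling $1-b$ gives $g'\in(1-a)\Q\Gamma$, which is impossible because $g'$ has nonzero sum over $\langle a\rangle$. So the bounded function $v$ given by $v_\gamma=\sum_{\beta\in\langle b\rangle}h_{\gamma\beta}$ is nonzero. We claim that
\begin{equation}\label{eq:claim}
fh\text{ has sum zero over every coset }\gamma\langle b\rangle .
\end{equation}
This means that $fv=0$, so that $w_\gamma=v_{\gamma^{-1}}$ defines a nonzero element of $K_f$. It is supported on finitely many cosets $\langle b\rangle\gamma$ with $\gamma\in C$, and each of these meets only finitely many cosets $\gamma'\langle a\rangle$. The lemma therefore follows from \eqref{eq:claim}.

We prove \eqref{eq:claim} in $\mathcal N$. As $gf=1-a$ has dense range, so does $g$, and hence $g$ is injective. Let $0<\varepsilon<1$ and $\delta=\varepsilon^{3/2}$. Let $p$ be the spectral projection of $b$ for $\{e^{2\pi is}\mid|s|\le\varepsilon/2\}$, and $p'$ the spectral projection of $a$ for $\{e^{2\pi is}\mid|s|\le\delta/2\}$. The spectral measures of $a$ and $b$ with respect to $\tau$ are Lebesgue measure, so $\tau(p)=\varepsilon$ and $\tau(p')=\delta$. The bounded function $Y=(1-a)^{-1}(1-p')$ of $a$ satisfies $\|Y\|_2^2\le1/\delta$.

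Let $q\le p$ be the projection onto the intersection of the range of $p$ with the kernel of $p'g''(1-b)$. Then $\tau(p-q)\le\delta$. By \eqref{eq:h}, the operator $T=hq+Yg''(1-b)q$ satisfies
\[
gfT=(1-a)T=g'(1-b)q+g''(1-b)q=g(1-b)q.
\]
Since $g$ is injective, $fT=(1-b)q$. Using $(1-b)q=p(1-b)q$, we obtain
\begin{equation}\label{eq:fhq}
fhq=(1-b)q-f\,Yg''p\,(1-b)q.
\end{equation}
The operator norm of $(1-b)q$ is at most $\pi\varepsilon$. For $\gamma\notin C$ the elements $a^i\gamma b^j$, $i,j\in\Z$, are distinct, so that $\|Y\gamma p\|_2=\|Y\|_2\|p\|_2\le(\varepsilon/\delta)^{1/2}$. Thus \eqref{eq:fhq} yields $\|fhq\|_2=O(\varepsilon^{3/4})$. Since $\|p-q\|_2\le\delta^{1/2}$, also $\|fhp\|_2^2=O(\varepsilon^{3/2})$ as $\varepsilon\to0$.

Now write $fh=\sum_j\gamma_jr_j(b)$, with Laurent polynomials $r_j$ and distinct cosets $\gamma_j\langle b\rangle$. Then
\[
\|fhp\|_2^2=\sum\nolimits_j\int_{-\varepsilon/2}^{\varepsilon/2}|r_j(e^{2\pi is})|^2\,ds=\varepsilon\sum\nolimits_j|r_j(1)|^2+o(\varepsilon).
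\]
Hence all $r_j(1)$ vanish, which is \eqref{eq:claim}.
\end{proof}

\section{Symbolic representation of principal algebraic actions}\label{s:symbolic}

Put $F(x)=y(x)_1$, and regard the coordinates $z_\gamma$ of \eqref{eq:z} as functions on $X_f$. Let $\mathcal Z$ be the $\sigma$-algebra they generate, and let $\mathcal L\subset L^2(X_f,\mu_f)$ be the closed linear span of the $z_\gamma$ and the constants. We set
\[
\sigma(f)=\|F-\E(F\mid\mathcal Z)\|_2 .
\]
The translates of $F$ generate the Borel $\sigma$-algebra, so $z$ is a measurable conjugacy if and only if $\sigma(f)=0$.

\begin{theorem}\label{t:symbolic}
For every countably infinite group $\Gamma$ and every nonzero $f\in\Z\Gamma$, condition \eqref{eq:K} holds if and only if $F\in\mathcal L$. In that case $z$ is a measurable conjugacy between $\lambda_f$ and the shift with measure $z_*\mu_f$. In all cases $\sigma(f)^2\le\kappa(H)/6$.
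\end{theorem}

\begin{proof}
Let $U_\gamma\varphi=\varphi\circ\lambda^{\gamma^{-1}}$ be the Koopman representation, extended linearly to $\Q\Gamma$. Then $U_\gamma F(x)=y(x)_\gamma$ and $U_fF=z_1$. The space $\mathcal L$ is $U$-invariant. Let $v$ be the projection of $F$ onto $\mathcal L^\perp$. It is real-valued, and $\sigma(f)\le\|v\|_2$. As $U_fF\in\mathcal L$, we have $U_fv=0$. Therefore the bounded function
\[
\psi_\gamma=\langle v,U_\gamma v\rangle=\langle v,U_\gamma F\rangle,\qquad\gamma\in\Gamma,
\]
lies in $K_f$, and $\psi_1=\|v\|_2^2$.

Suppose that $v\ne0$. Then $K_f\ne\{0\}$, and Lemma \ref{l:basic} gives the orthogonal expansion
\[
F=\tfrac12+\sum\nolimits_{n\ne0}c_n\chi_n,\qquad\chi_n(x)=e^{2\pi inx_1},\quad c_n=\tfrac{i}{2\pi n},\quad\sum\nolimits_{n\ne0}|c_n|^2=\tfrac1{12}.
\]
Let $\Pi$ be the projection onto the $H$-invariant vectors. The vector $\Pi F$ lies in the closed convex hull of the $H$-orbit of $F$, and $\psi$ is constant on the cosets $\gamma H$. Hence
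\begin{equation}\label{eq:psi}
\psi_\gamma=\langle v,U_\gamma\Pi F\rangle=\sum\nolimits_{n\ne0}\bar c_n\langle v,U_\gamma\Pi\chi_n\rangle .
\end{equation}
The representation $U$ permutes the characters of $X_f$, and the stabilizer of $\chi_n$ is $H_{|n|}\subset H$. So $\Pi\chi_n$ is the average over the $H$-orbit of $\chi_n$ if this orbit is finite, and is zero otherwise. Since $\psi_1\ne0$, some $H_n$ has finite index in $H$. Choosing a multiple $N$ of $n$ for which $H_N$ contains a set of coset representatives, we obtain $H=H_N$.

For fixed $n$ and distinct cosets $\gamma H$, the vectors $U_\gamma\Pi\chi_n$ involve disjoint sets of characters. By Lemma \ref{l:basic}, the $\Gamma$-orbits of $\chi_n$ and $\chi_{n'}$ are disjoint unless $|n|=|n'|$. Thus the vectors $U_\gamma\Pi\chi_n$ with $n>0$ and $\gamma H\in\Gamma/H$ are pairwise orthogonal and of norm at most $1$. The same is true for $n<0$. The inequalities of Cauchy--Schwarz and Bessel, applied to \eqref{eq:psi}, give
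\[
\sum_{\gamma H\in\Gamma/H}\psi_\gamma^2\le\frac1{12}\sum_{n\ne0}\ \sum_{\gamma H\in\Gamma/H}|\langle v,U_\gamma\Pi\chi_n\rangle|^2\le\frac16\|v\|_2^2 .
\]
So $0\ne\psi\in K_f^2(H_N)$, and \eqref{eq:K} fails. Moreover $\|v\|_2^4=\psi_1^2\le\kappa(H)\sum_{\gamma H}\psi_\gamma^2\le\kappa(H)\|v\|_2^2/6$, which proves the bound on $\sigma(f)$.

Conversely, suppose that \eqref{eq:K} fails, and choose $n\ge1$ and $w\in K_f^2(H_n)$ with $w_1\ne0$. Put $\varphi=\sum_{\gamma H_n\in\Gamma/H_n}w_\gamma U_\gamma\chi_n\in L^2(X_f,\mu_f)$. By Lemma \ref{l:basic}, only the terms $c_{\pm n}\chi_{\pm n}$ of $F$ contribute to $\langle U_\gamma F,\varphi\rangle$. If $\chi_{-n}$ is not in the orbit of $\chi_n$, this inner product equals $c_nw_\gamma$. If $\chi_{-n}=U_\beta\chi_n$, then $n(1+\beta)\in(f)$, so that $w_{\gamma\beta}=-w_\gamma$ and the inner product equals $2c_nw_\gamma$. In both cases $\rho^fw=0$ shows that $\varphi$ is orthogonal to every $z_\gamma$. It is also orthogonal to the constants, but not to $F$. Hence $F\notin\mathcal L$.
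\end{proof}

\section{Obstructions to symbolic representation}\label{s:obstructions}

In this section we assume that $K_f\ne\{0\}$. We fix an integer $N\ge1$, a subgroup $L\subset H_N$, and a finite set $E\subset\T$ containing $0$, and put
\[
I=\Gamma/L,\qquad o=L\in I,\qquad E'=E+\tfrac1N\Z\subset\T,\qquad k=|E'|.
\]
For $x\in X_f$ and $i=\gamma L$, the class of $x_\gamma$ modulo $\frac1N\Z$ depends only on $i$. We may therefore write $\dist(x_i,E')$, and $D(x_i)$ for a function $D$ of period $1/N$.

The \emph{symbols} of $x\in X_f$ are the numbers $z_\gamma(x)$ and the components of $\T\smallsetminus E$ containing $x_\gamma$, for $\gamma\in\Gamma$. They are defined almost everywhere by Lemma \ref{l:basic}, and they generate a $\sigma$-algebra $\mathcal A_E$. Modulo $\mu_f$, this $\sigma$-algebra contains all translates of $\mathcal B_f$ and of every arc partition with endpoints in $E$, and $\mathcal A_{\{0\}}=\mathcal Z$.

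Let $w\in K_f$. If $x_\gamma+sw_\gamma\notin E$ for all $s\in[0,1]$, then $x_\gamma$ and $x_\gamma+w_\gamma$ lie in the same component of $\T\smallsetminus E$, and
\begin{equation}\label{eq:move}
y(x+\eta(w))_\gamma=y(x)_\gamma+w_\gamma .
\end{equation}
If this holds for all $\gamma\in\beta\supp(f)$, then $z_\beta(x+\eta(w))=z_\beta(x)$, because $\rho^fw=0$.

\begin{proposition}\label{p:summable}
If $K_f^1(L)\ne\{0\}$, then $\mathcal A_E$ is not the Borel $\sigma$-algebra modulo $\mu_f$.
\end{proposition}

\begin{proof}
Choose a nonzero $w\in K_f^1(L)$ with $2k\sum_{i\in I}|w_i|<1$. Then $\eta(w)\ne0$, and the set of $x$ with $\dist(x_i,E')>|w_i|$ for all $i\in I$ has positive measure. For such $x$, the points $x$ and $x+\eta(w)$ have the same symbols. As translation by $\eta(w)$ preserves $\mu_f$, the symbols do not separate the points of any set of full measure.
\end{proof}

This argument breaks down for a $w$ which is only square summable, since the translation may then carry some coordinate across $E$ almost surely. We shall replace it by a vector field which is nearly tangent to the sets $\{x\mid x_\gamma\in E\}$.

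\begin{theorem}\label{t:variance}
If $L$ is unimodular, then
\[
\|F-\E(F\mid\mathcal A_E)\|_2^2\ge\frac{\kappa(L)^2}{288\,k^2}.
\]
\end{theorem}

The proof needs three lemmas. Write $V=K_f^2(L)$ and $\kappa=\kappa(L)$, and let $P=(P_{ij})$ be the projection of $\ell^2(I,\R)$ onto $V$. We may assume that $\kappa>0$. Call $\gamma L,\gamma'L\in I$ \emph{linked} if $\gamma^{-1}\gamma'$ lies in the commensurator $C$ of $L$. This is an equivalence relation. The second part of the following lemma is the mass transport principle (cf. \cite{BLPS}).

\begin{lemma}\label{l:transport}
\textup{(1)} $P_{ij}=0$ unless $i$ and $j$ are linked.

\textup{(2)} Let $L$ be unimodular, and let $m\colon I\times I\to\R$ be a $\Gamma$-invariant function which vanishes on unlinked pairs and satisfies $\sum_j|m(o,j)|<\infty$. Then $\sum_jm(o,j)=\sum_im(i,o)$.
\end{lemma}

\begin{proof}
(1) The vector $P\one_o$ is $L$-invariant and square summable. So $P_{\gamma L,o}\ne0$ forces $|L\gamma L/L|<\infty$. Since $P_{\gamma^{-1}L,o}=P_{o,\gamma L}=P_{\gamma L,o}$, it also forces $|L\gamma^{-1}L/L|<\infty$.

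(2) We may assume that $m\ge0$. As $m(\gamma^{-1}L,o)=m(o,\gamma L)$, the two sums are
\[
\sum\nolimits_{L\gamma L\subset C}|L\gamma L/L|\,m(o,\gamma L)\quad\text{and}\quad\sum\nolimits_{L\gamma L\subset C}|L\gamma^{-1}L/L|\,m(o,\gamma L).\qedhere
\]
\end{proof}

Let $\mathcal D$ be the algebra of bounded Borel functions $g\colon X_f\to\mathbb C$ with the following property: for each $v\in V$, the functions $t\mapsto g(x+\eta(tv))$ are continuously differentiable, and their derivatives $\partial_vg(x)$ at $t=0$ are bounded in $x$.

\begin{lemma}\label{l:parts}
Let $u\colon X_f\to V$ be a bounded map such that $\langle u,w\rangle\in\mathcal D$ and $\partial_v\langle u,w\rangle=\langle Jv,w\rangle$ for all $v,w\in V$, where the operators $J(x)$ on $V$ have uniformly bounded Hilbert--Schmidt norms. Let $\varphi\in\mathcal D$ be real, with $\partial_v\varphi=\langle c,v\rangle$ for a bounded map $c\colon X_f\to\ell^2(I,\R)$. Then
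\[
(\E\langle c,u\rangle)^2\le\|\varphi\|_2^2\;\E\tr(J^2).
\]
\end{lemma}

\begin{proof}
Translation invariance of $\mu_f$ gives $\E\,\partial_vg=0$ for $g\in\mathcal D$. Applying this to $g\bar\chi$ for a character $\chi$, we see that $\partial_v$ multiplies the Fourier coefficient of $g$ at $\chi$ by a purely imaginary number which depends only on $v$ and $\chi$. By Parseval's identity,
\begin{equation}\label{eq:swap}
\E(\partial_vg\,\partial_wh)=\E(\partial_wg\,\partial_vh)
\end{equation}
for real $g,h\in\mathcal D$ and $v,w\in V$.

Let $e_1,e_2,\dots$ be an orthonormal basis of $V$, and let $P_n$ be the projection onto the span of the first $n$ vectors. Put $u^{(l)}=\langle u,e_l\rangle$ and $d_n=\sum_{l\le n}\partial_{e_l}u^{(l)}$. Integration by parts gives $\E\langle c,P_nu\rangle=-\E(\varphi d_n)$, and \eqref{eq:swap} gives
\[
\E\,d_n^2=\sum\nolimits_{l,m\le n}\E\bigl(\partial_{e_m}u^{(l)}\,\partial_{e_l}u^{(m)}\bigr)=\E\tr\bigl((P_nJP_n)^2\bigr).
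\]
Apply the Cauchy--Schwarz inequality and let $n\to\infty$, using dominated convergence.
\end{proof}

We now construct the vector field. Put $\varepsilon=\sqrt\kappa/(12k)$, let $\delta>0$, and let $\tilde E\subset\R$ be the preimage of $E'$. Define a smooth function $D$ of period $1/N$ by
\[
D(t)=1+\sum\nolimits_{e\in\tilde E}s_e(t),\qquad s_e(t)=\frac{\varepsilon^2}{(t-e)^2+\delta^2}.
\]
We need two estimates which are uniform in $\delta$. Since $|s_e'|\le2s_e^{3/2}/\varepsilon$, the Cauchy--Schwarz inequality gives $(D')^2/D\le4\varepsilon^{-2}\sum_es_e^2$. Furthermore, with $r=\varepsilon\sqrt\kappa$,
\[
\min(\kappa,D^{-1})\,s_e\le\min(1,\kappa s_e)\le\min\bigl(1,r^2/(t-e)^2\bigr).
\]
The right-hand side has integral $4r$ over $\R$, and its square has integral $8r/3$. As $\tilde E$ has $k$ points in $[0,1)$, it follows that
\begin{align}
\int_0^1\min\bigl(1,\kappa(D-1)\bigr)\,dt&\le4kr=\frac\kappa3,\label{eq:int1}\\
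\int_0^1\min(\kappa,D^{-1})^2\,\frac{(D')^2}{D}\,dt&\le\frac{32kr}{3\varepsilon^2}=128k^2.\label{eq:int2}
\end{align}

For $x\in X_f$ write $D_i=D(x_i)$ and $D_i'=D'(x_i)$. Then $\mathbf D=\diag(D_i)\ge1$ is a bounded operator on $\ell^2(I,\R)$. Let $A=A(x)$ be the inverse of $P\mathbf DP$ on $V$, extended by zero on $V^\perp$, and set $u=A\one_o$.

\begin{lemma}\label{l:field}
Let $L$ be unimodular. The map $u$ satisfies the hypotheses of Lemma \ref{l:parts}, and
\[
|u_i|\le D_i^{-1/2}\ \ (i\in I),\qquad\E\,u_o\ge2\kappa/3,\qquad\E\tr(J^2)\le128k^2 .
\]
\end{lemma}

\begin{proof}
The operators $\mathbf D(x)$, and hence $A(x)$, are uniformly bounded and strongly continuous in $x$, and $A_{\gamma i,\gamma j}(\lambda^\gamma x)=A_{ij}(x)$. By Lemma \ref{l:transport}(1), $P$ and $\mathbf D$ are block diagonal with respect to the classes of linked points, so $A$ is too. We have $0\le A\le P$, $A\mathbf DP=P$ and $A\mathbf DA=A$. Thus $Q=\mathbf D^{1/2}A\mathbf D^{1/2}$ is an orthogonal projection, and
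\begin{equation}\label{eq:diag}
\sum\nolimits_jA_{ij}^2\le A_{ii}\le\min(\kappa,D_i^{-1}).
\end{equation}
In particular, $|u_i|\le(A_{ii}A_{oo})^{1/2}\le D_i^{-1/2}$.

Apply Lemma \ref{l:transport}(2) to $m(i,j)=\E(D_iP_{ij}A_{ji})$. Since $PA=A$, we obtain
\[
\E(D_oA_{oo})=\sum\nolimits_jm(o,j)=\sum\nolimits_im(i,o)=\E(A\mathbf DP)_{oo}=\kappa .
\]
By \eqref{eq:diag}, $(D_o-1)A_{oo}\le\min(1,\kappa(D_o-1))$. The coordinate $x_1$ is uniformly distributed, so \eqref{eq:int1} yields $\E\,u_o=\E A_{oo}\ge2\kappa/3$.

For $v\in V$, the map $t\mapsto\mathbf D(x+\eta(tv))$ is continuously differentiable in operator norm, because $v$ and $D''$ are bounded. Differentiating the inverse gives
\[
\partial_vu=-A\diag(D_i'v_i)\,u=-ABv,\qquad B=\diag(D_i'u_i).
\]
The Hilbert--Schmidt norm of $B$ is at most $\|D'\|_\infty$, so Lemma \ref{l:parts} applies with $J=-AB|_V$. Put $b_i=D_i'u_i/D_i$. As $\sum_jQ_{ij}^2=Q_{ii}$,
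\[
\tr(J^2)=\tr(ABAB)=\sum_{i,j}Q_{ij}^2b_ib_j\le\sum_iQ_{ii}b_i^2=\sum_iA_{ii}\frac{(D_i')^2}{D_i}A_{io}^2 .
\]
Now apply Lemma \ref{l:transport}(2) to $m(i,j)=\E\bigl(A_{ii}(D_i')^2D_i^{-1}A_{ij}^2\bigr)$. Together with \eqref{eq:diag} and \eqref{eq:int2} this gives
\[
\E\tr(J^2)\le\E\Bigl(A_{oo}\frac{(D_o')^2}{D_o}\sum_jA_{oj}^2\Bigr)\le\E\Bigl(\min(\kappa,D_o^{-1})^2\frac{(D_o')^2}{D_o}\Bigr)\le128k^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:variance}]
Let $G$ be a real function of finitely many symbols. Such functions are dense in the real space $L^2(\mathcal A_E)$, so it suffices to bound $\|F-G\|_2$ from below. Choose a finite set $S\subset\Gamma$ containing $1$ and all coordinates on which these symbols depend. By \eqref{eq:move}, along a path $t\mapsto x+\eta(tv)$ with $v\in V$, the function $F-G$ is locally affine with slope $v_o$ as long as no coordinate in $S$ lies in $E$.

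Choose a smooth function $\zeta\colon\T\to[0,1]$ with $|\zeta'|\le4/\delta$ which vanishes within distance $\delta/2$ of $E$ and equals $1$ at distance at least $\delta$ from $E$. Then $\varphi=(F-G)\prod_{\gamma\in S}\zeta(x_\gamma)$ lies in $\mathcal D$, and $\partial_v\varphi=\langle c,v\rangle$ with
\[
c=\Bigl(\prod_{\gamma\in S}\zeta(x_\gamma)\Bigr)\one_o+(F-G)\sum_{\gamma\in S}\zeta'(x_\gamma)\Bigl(\prod_{\beta\in S\smallsetminus\{\gamma\}}\zeta(x_\beta)\Bigr)\one_{\gamma L}.
\]
If $\zeta'(x_\gamma)\ne0$, then $D(x_\gamma)\ge\varepsilon^2/(2\delta^2)$, and Lemma \ref{l:field} gives $|u_{\gamma L}|\le\sqrt2\,\delta/\varepsilon$. Hence $\langle c,u\rangle$ is bounded independently of $\delta$. It equals $u_o$ outside a set of measure at most $2k|S|\delta$. By Lemmas \ref{l:parts} and \ref{l:field},
\[
2\kappa/3-O(\delta)\le\E\langle c,u\rangle\le\sqrt{128}\,k\,\|\varphi\|_2\le\sqrt{128}\,k\,\|F-G\|_2 .
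\]
Letting $\delta\to0$ gives $\|F-G\|_2^2\ge\kappa^2/(288k^2)$.
\end{proof}

Taking $L=\{1\}$, $N=1$ and $E=\{0\}$, and combining with Theorem \ref{t:symbolic}, we obtain the following bounds. They are trivial if $K_f=\{0\}$.

\begin{corollary}\label{c:variance}
For every countably infinite group $\Gamma$ and every nonzero $f\in\Z\Gamma$,
\[
\kappa(\{1\})^2/288\le\sigma(f)^2\le\kappa(H)/6 .
\]
\end{corollary}

\section{Generators of principal algebraic actions}\label{s:generators}

We can now prove our main result.

\begin{theorem}\label{t:main}
Let $\Gamma$ be a countably infinite group and $0\ne f\in\Z\Gamma$. Consider the following conditions.
\begin{enumerate}
\item $K_f\cap\ell^2(\Gamma/H_n)=\{0\}$ for every $n\ge1$.
\item The map $z$ is a measurable conjugacy; equivalently, $\mathcal B_f$ is a generator.
\item $\mathcal C_f$ is a generator.
\item Some arc partition is a generator.
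\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If every $H_n$ which is infinite and locally finite is unimodular, then the four conditions are equivalent.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is contained in Theorem \ref{t:symbolic}. If $x$ and $x'$ lie in the same element of every translate of $\mathcal C_f$, then $|y(x)_\gamma-y(x')_\gamma|<1/\|f\|_1$ for all $\gamma$. The integers $z_\gamma(x)$ and $z_\gamma(x')$ then differ by less than $1$, and so are equal. This gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ is trivial.

Suppose that $K_f^2(H_n)\ne\{0\}$, and let $E$ consist of $0$ and the endpoints of a given arc partition. We must show that $\mathcal A_E$ is not the Borel $\sigma$-algebra modulo $\mu_f$. If $H_n$ is unimodular, this follows from Theorem \ref{t:variance} with $L=H_n$. Otherwise $H_n$ is infinite, and by hypothesis it is not locally finite. By Lemma \ref{l:basic} and Proposition \ref{p:structure} there is an $a\in H$ with $K_f^1(\langle a\rangle)\ne\{0\}$. As $\langle a\rangle\subset H_N$ for some $N$, Proposition \ref{p:summable} applies.
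\end{proof}

If $f$ is invertible in $\Q\Gamma$, then $K_f=\{0\}$ and all four conditions hold. For the remaining $f$ we have a more explicit criterion.

\begin{theorem}\label{t:explicit}
Suppose that $f$ is not invertible in $\Q\Gamma$. If some arc partition is a generator, then \eqref{eq:A} and \eqref{eq:B} hold. If no $H_n$ is an infinite locally finite group, then \eqref{eq:A} and \eqref{eq:B} together are equivalent to each of the conditions in Theorem \ref{t:main}.
\end{theorem}

\begin{proof}
If \eqref{eq:A} fails, apply Theorem \ref{t:variance} with $L=\{1\}$. If \eqref{eq:B} fails, apply Lemma \ref{l:residue} and Proposition \ref{p:summable}. In either case no arc partition is a generator.

Now assume \eqref{eq:A} and \eqref{eq:B}. Then $H$ is a torsion group, and so it is locally finite by Lemma \ref{l:torsion}. Under the stated hypothesis every $H_n$ is therefore finite, and \eqref{eq:A} implies \eqref{eq:K}.
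\end{proof}

\begin{corollary}\label{c:mixing}
Let $\Gamma$ be any countably infinite group, and suppose that $\lambda_f$ is mixing. Then each of the conditions in Theorem \ref{t:main} is equivalent to the injectivity of $\rho^f$ on $\ell^2(\Gamma,\R)$.
\end{corollary}

\begin{proof}
We may assume that $f$ is not invertible, so that the characters $n+(f)$, $n\ge1$, are nontrivial. In a mixing algebraic action every nontrivial character has finite stabilizer \cite[Theorem 1.6]{DSAO}. Hence all $H_n$ are finite, and \eqref{eq:K} is equivalent to \eqref{eq:A}.
\end{proof}

The next corollary applies, among others, to $\Z^d$, to the Heisenberg group and to free groups.

\begin{corollary}\label{c:nilpotent}
Let $\Gamma$ be residually torsion-free nilpotent, and let $0\ne f\in\Z\Gamma$. The conditions in Theorem \ref{t:main} fail if and only if $f=c\,\gamma\,p(\beta)$, where $c\in\Z$, $\gamma,\beta\in\Gamma$, $\beta\ne1$, and $p$ is a nonempty product of distinct cyclotomic polynomials.
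\end{corollary}

\begin{proof}
The group $\Gamma$ is orderable. Hence $\Q\Gamma$ is a domain whose units are monomials \cite[Chapter 13]{P}, and every nonzero $f$ satisfies \eqref{eq:A} by a theorem of Linnell (cf. \cite[Theorem 3.3]{DL}). By Theorem \ref{t:explicit}, the conditions fail precisely when $f$ is not a monomial and $gf=1-a$ for some $g\in\Q\Gamma$ and $a\ne1$. This is the case for every $f$ of the stated form.

Conversely, let $gf=1-a$. Multiplying $f$ on the left by an element of $\Gamma$, we may assume that $1\in\supp(f)$. Let $\Gamma_0$ be generated by $a$ and $\supp(f)$. After restricting $g$ to $\Gamma_0$ we have $g\in\Q\Gamma_0$.

Suppose that $\Gamma_0$ is not cyclic. Then it maps onto $\Z^2$, since otherwise all its torsion-free nilpotent quotients would be cyclic, and hence so would $\Gamma_0$. So there is a nonzero homomorphism $\phi\colon\Gamma_0\to\Z$ with $\phi(a)=0$. As $\Q\Gamma_0$ is a domain, the diameter of $\phi(\supp(h))$ is additive under products of nonzero elements $h$. It is $0$ for $1-a$, and therefore for $f$. Thus $\phi$ vanishes on $\supp(f)$ and at $a$, a contradiction.

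Hence $\Gamma_0=\langle\beta\rangle$, and $f$ divides some $1-\beta^m$, $m\ge1$, in $\Q[\beta^{\pm1}]$. By Gauss's lemma, $f$ has the stated form.
\end{proof}

\begin{remarks}\label{r:remarks}
(1) Theorem \ref{t:main} contains the theorem of Li and Schmidt. Indeed, let $\Gamma$ be amenable, $\lambda_f$ intrinsically ergodic, and $f$ not invertible. Then $\lambda_f$ has finite and completely positive entropy \cite[Theorem 8.6]{CL}, and finiteness of the entropy gives \eqref{eq:A} by \cite[Theorem 4.11]{CL}. If some $H_n$ were infinite, F{\o}lner sets $\Phi$ would meet only $o(|\Phi|)$ cosets of $H_n$, and the nontrivial factor generated by $x\mapsto nx_1$ would have zero entropy. So all $H_n$ are finite, and \eqref{eq:K} holds.

\smallskip
(2) If $\Gamma$ is a torsion group, or if all its finitely generated subgroups have subexponential growth, then every subgroup $L$ is unimodular. Theorem \ref{t:main} is then an equivalence for every $f$. To see this, recall that $\theta(\gamma)=|L\gamma L/L|/|L\gamma^{-1}L/L|$ is a homomorphism from the commensurator of $L$ to $\Q_{>0}$. Suppose that $\theta(t)>1$. Then $t$ has infinite order. If $LtL=SL$ with $S$ finite, then $Lt^nL\subset S^nL$, so that $|S^n|\ge\theta(t)^n$.

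\smallskip
(3) We do not know whether $(4)\Rightarrow(1)$ holds in Theorem \ref{t:main} without the hypothesis of unimodularity. In a counterexample, some $H_n$ would be infinite, locally finite and not unimodular, with $K_f^2(H_n)\ne\{0\}$ and $K_f^1(H_n)=\{0\}$.
\end{remarks}

\section{Examples}\label{s:examples}

\subsection{Actions which are not intrinsically ergodic}

\begin{example}\label{e:heisenberg}
Let $\Gamma$ be the discrete Heisenberg group with noncommuting standard generators $u_1,u_2$, and let $f=1-u_1-u_2$. The action $\lambda_f$ has zero entropy \cite[Theorem 9.2]{LindS}. The support of $f$ does not lie in a coset of a cyclic subgroup, so $z$ is a measurable conjugacy by Corollary \ref{c:nilpotent}. Hence the two sets
\[
\{x\in X_f\mid y(x)_{u_1}+y(x)_{u_2}<1\}\quad\text{and}\quad\{x\in X_f\mid y(x)_{u_1}+y(x)_{u_2}\ge1\},
\]
which make up $\mathcal B_f$, form a generator. This answers both questions in \cite[Example 5.5]{LS}. The same two sets form a generator when $\Gamma$ is the free group on $u_1,u_2$.
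\end{example}

\begin{example}
Let $\Gamma=\langle u\rangle\cong\Z$. For $f=(1-u)^2$, the action $\lambda_f$ is given by a unipotent automorphism of $\T^2$ and is not ergodic. Nevertheless $\mathcal B_f$ is a generator by Corollary \ref{c:nilpotent}. For $f=1-u^2$ it is not.
\end{example}

\subsection{Sharpness}

\begin{example}
The exponent $2$ in the lower bound of Corollary \ref{c:variance} cannot be reduced. Let $b\in\Gamma$ have order $q\ge2$, and put $f=q(1-b)$. Then $K_f$ consists of the bounded functions which are constant on the cosets $\gamma\langle b\rangle$, so $\kappa(\{1\})=1/q$.

The differences of the numbers $y(x)_{b^j}$ are $\mathcal Z$-measurable, and hence $\sigma(f)\le\|\min_jy(x)_{b^j}\|_2$. Since $X_f\supset(\frac1q\Z/\Z)^\Gamma$, the integers $\lfloor q\,y(x)_{b^j}\rfloor$, $0\le j<q$, are independent and uniform on $\{0,\dots,q-1\}$. The minimum of $q$ independent uniform variables on $[0,1]$ has second moment $2/((q+1)(q+2))$. Therefore $\sigma(f)\le(1+\sqrt2)/q$, and $\sigma(f)^2\le6\,\kappa(\{1\})^2$.
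\end{example}

\begin{example}
The hypothesis on the groups $H_n$ in Theorem \ref{t:explicit} cannot be dropped. Let $\Gamma=(\Z/2\Z)\wr\Z$, generated by a lamp $a$ and the shift $t$. Put $a_j=t^jat^{-j}$, $s=2(1+a)t$ and $f=1-s$. Since $s^n=2^n(1+a_0)\cdots(1+a_{n-1})t^n$, we have
\[
1-a_j=(1-a_j)(1-s^n)\in(f)\quad\text{for }0\le j<n.
\]
So $H_1$ contains the infinite group $L=\langle a_j\mid j\ge0\rangle$, and \eqref{eq:A} holds. The quotient map $\Gamma\to\langle t\rangle$ sends $f$ to $1-4t$, which divides no $1-t^m$ with $m\ne0$. Hence $H$ lies in the torsion group $\langle a_j\mid j\in\Z\rangle$, and \eqref{eq:B} holds.

The map $\pi(\gamma L)=\gamma t^{-1}L$ on $\Gamma/L$ is well defined, and $\gamma L$ has exactly the two preimages $\gamma tL$ and $\gamma atL$. For a function $w$ on $\Gamma/L$, the equation $\rho^fw=0$ reads $w_i=2\sum_{\pi(j)=i}w_j$. It is solved by the summable function which equals $2^{-n}$ at $t^nL$ and $-2^{-n}$ at $at^nL$ for $n\ge1$, and vanishes elsewhere. Thus $f$ is not invertible, and by Proposition \ref{p:summable} neither $\mathcal B_f$ nor any arc partition is a generator.
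\end{example}

\begin{thebibliography}{99}

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. \textbf{9} (1999), 29--66.

\bibitem{CL} N.-P. Chung and H. Li, \emph{Homoclinic groups, IE groups, and expansive algebraic actions}, Invent. Math. \textbf{199} (2015), 805--858.

\bibitem{DL} W. Dicks and P. A. Linnell, \emph{$L^2$-Betti numbers of one-relator groups}, Math. Ann. \textbf{337} (2007), 855--874.

\bibitem{ES} M. Einsiedler and K. Schmidt, \emph{Markov partitions and homoclinic points of algebraic $\Z^d$-actions}, Proc. Steklov Inst. Math. \textbf{216} (1997), 259--279.

\bibitem{H} B. Hayes, \emph{Fuglede--Kadison determinants and sofic entropy}, Geom. Funct. Anal. \textbf{26} (2016), 520--606.

\bibitem{KV} R. Kenyon and A. Vershik, \emph{Arithmetic construction of sofic partitions of hyperbolic toral automorphisms}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 357--372.

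\bibitem{LPS} H. Li, J. Peterson and K. Schmidt, \emph{Ergodicity of principal algebraic group actions}, Contemp. Math. \textbf{631} (2015), 201--210; arXiv:1312.3098.

\bibitem{LS} H. Li and K. Schmidt, \emph{Intrinsic ergodicity, generators, and symbolic representations of algebraic group actions}, Funct. Anal. Appl. \textbf{58} (2024), 39--64. Statement numbers refer to arXiv:2311.11024.

\bibitem{LindS} D. Lind and K. Schmidt, \emph{A survey of algebraic actions of the discrete Heisenberg group}, Russian Math. Surveys \textbf{70} (2015), 657--714.

\bibitem{LindenS} E. Lindenstrauss and K. Schmidt, \emph{Symbolic representations of nonexpansive group automorphisms}, Israel J. Math. \textbf{149} (2005), 227--266.

\bibitem{NN} Yu. Nesterov and A. Nemirovskii, \emph{Interior-point polynomial algorithms in convex programming}, SIAM, Philadelphia, 1994.

\bibitem{Nu} D. Nualart, \emph{The Malliavin calculus and related topics}, 2nd ed., Springer, Berlin, 2006.

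\bibitem{P} D. S. Passman, \emph{The algebraic structure of group rings}, Wiley, New York, 1977.

\bibitem{DSAO} K. Schmidt, \emph{Dynamical systems of algebraic origin}, Birkh\"auser, Basel, 1995.

\bibitem{Se} B. Seward, \emph{The Koopman representation and positive Rokhlin entropy}, arXiv:1804.05270.

\bibitem{St} J. Stallings, \emph{Group theory and three-dimensional manifolds}, Yale University Press, New Haven, 1971.

\bibitem{V} A. M. Vershik, \emph{Arithmetic isomorphism of hyperbolic toral automorphisms and sofic shifts}, Funct. Anal. Appl. \textbf{26} (1992), 170--173.

\end{thebibliography}

\end{document}
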